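\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\card}{card}
\newcommand{\Dix}{\operatorname{Tr}_{\mathcal{W}}}
\newcommand{\X}{\Sigma_{\mathsf{A}}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Gibbs measures without renewal theory]{Spectral metric spaces for Gibbs measures without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kesseb\"ohmer and Samuel that a Gibbs measure on a topologically exact subshift of finite type is represented by a spectral triple whose metric induces the weak-$*$-topology, whose noncommutative integral recovers the measure and whose volume is the reciprocal of the entropy. The Dixmier trace is computed from Birkhoff's ergodic theorem and bounded convergence, with no renewal theorem, transfer operator estimate or zeta function. The proof covers non-invariant Gibbs measures as well. It also shows that, if some letter has only one successor, the original Dirac operator must be multiplied by an explicit constant to have the stated volume.
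\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the representation of Gibbs measures in noncommutative geometry. Our point of departure is the article \cite{KS} of Kesseb\"ohmer and Samuel, and our aim is to prove its main result by elementary means. The basic notion is due to Connes \cite{C}.

\begin{defn}
Let $\pi$ be a faithful representation of a unital $C^{*}$-algebra $A$ on a separable Hilbert space $H$, and let $D$ be an unbounded self-adjoint operator on $H$ with compact resolvent. Call $a \in A$ \textit{Lipschitz} if $\pi(a)$ preserves $\Dom(D)$ and $[D,\pi(a)]$ is bounded. If the Lipschitz elements are dense in $A$, then $(A,H,D)$ is a \textit{spectral triple}.
\end{defn}

\subsection{A brief history of the problem}

Christensen and Ivan \cite{CI} built spectral triples on AF algebras from a filtration by finite dimensional subalgebras. Kesseb\"ohmer and Samuel refined their construction for a subshift of finite type, by letting the eigenvalues of $D$ depend on the measures of the cylinder sets; see also the thesis \cite{Sam}. The proof in \cite{KS} begins with an explicit Haar basis. For the metric it normalises the potential by means of the transfer operator and applies the criterion of Rieffel \cite{Ri} and Pavlovi\'c \cite{Pav}. For the integral it uses two renewal theorems: that of Lalley \cite{La} counts the cylinders whose measure exceeds a threshold, and that of Krengel, R\"ottger and Wacker \cite{KRW}, together with Birkhoff's theorem, gives their total mass.

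Sharp \cite{Sh} independently recovered Gibbs measures from a different spectral triple. He finds the residue of a zeta function from the spectral gap of the transfer operator, analytic perturbation theory and the derivative of the pressure, and then applies the Hardy--Littlewood Tauberian theorem. Cioletti, Hataishi, Lopes and Stadlbauer \cite{CHLS} extended the zeta function method to less regular potentials and to weakly expanding maps.

\subsection{Main results}

Let $\mu$ be a Gibbs measure for a H\"older continuous potential, let $\nu$ be the equilibrium measure of that potential and let $D$ be the operator which \cite{KS} associates to $\mu$. Theorem \ref{thm:triple} states that $D$ defines a spectral triple, and Theorem \ref{thm:metric} that Connes' pseudo-metric is a metric for the weak-$*$-topology. In Theorem \ref{thm:integral} we prove that the triple is $(1,+)$-summable, that it has metric dimension one and that, for every continuous function $a$ and every Dixmier trace,
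\[
\Dix(\pi(a)|D|^{-1}) = \frac{\nu(B)}{h_{\nu}(\sigma)} \int a \, d\mu .
\]
Here $h_{\nu}(\sigma)$ is the entropy and $B$ is the set of sequences whose first letter has at least two successors.

These are Theorems 4.1--4.3 of \cite{KS}, with two differences. First, the last of them is stated there only for $\mu=\nu$. Second, it is stated without the factor $\nu(B)$. This factor equals one if every letter has at least two successors. Otherwise it is smaller than one and cannot be omitted, as we check by hand for the golden mean shift. On every subshift considered, the operator $\nu(B)D$ has all the properties asserted in \cite{KS} (Corollary \ref{cor:volume}).

The simplification rests on two observations. The eigenvalues need not be counted, because the trivial bound on their number in terms of their mass is good enough on a logarithmic scale (Lemma \ref{lem:cutoff}). Their mass, in turn, is the integral of a counting function whose ratio to the logarithm of the threshold is uniformly bounded, so that almost everywhere convergence suffices (Lemma \ref{lem:count}). This removes both renewal theorems. We also dispense with the choice of a Haar basis, the normalisation of the potential and the Rieffel--Pavlovi\'c criterion.

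The individual devices have precedents. Lemma \ref{lem:cutoff}, with the idea of its proof, is essentially a special case of \cite[Proposition 2.4]{CPS}. Writing a sum of cylinder measures as a mean depth in a tree is familiar from Tunstall coding (see \cite{DRS}) and also underlies the mass estimate in \cite{KS}. Our proof of Theorem \ref{thm:metric} is a shortened form of the argument of \cite{CI, KS}.

\subsection{Organization of the paper}

Section \ref{sec:ncg} recalls Connes' pseudo-metric and the Dixmier trace, and contains the lemma on singular values. Section \ref{sec:gibbs} contains two lemmas on Gibbs measures and the decomposition of $L^{2}(\mu)$ on which $D$ is built. The theorems are proved in Section \ref{sec:main}.

\section{Spectral triples and Dixmier traces}\label{sec:ncg}

\subsection{Connes' pseudo-metric}

Given a spectral triple $(A,H,D)$, let $\mathcal{A}_{D}$ be the set of Lipschitz elements $a$ with $\|[D,\pi(a)]\| \leq 1$. \textit{Connes' pseudo-metric} on the state space $\mathcal{S}(A)$ is
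\[
d(p,q) := \sup \{ |p(a)-q(a)| : a \in \mathcal{A}_{D} \} \in [0,\infty].
\]
If $d$ is a metric, one speaks of a \textit{spectral metric space}. In \cite{KS} commutators are only required to be densely defined. The remark after Theorem \ref{thm:metric} covers that convention.

\subsection{Measurability and dimension}

For a compact operator $T$, let $s_{1}(T) \geq s_{2}(T) \geq \cdots$ be its singular values and set $S_{N}(T) := \sum_{k=1}^{N} s_{k}(T)$. Each $S_{N}$ is a norm, and $S_{N}(RT) \leq \|R\| S_{N}(T)$ for bounded $R$. The operators with $S_{N}(T) = O(\ln N)$ form an ideal $\mathcal{L}^{1,+}$. A \textit{Dixmier trace} $\Dix$ is a linear functional on this ideal, given on positive operators by a suitable generalised limit $\mathcal{W}$ of $S_{N}(T)/\ln N$. We use the following standard properties \cite[IV.2.$\beta$]{C}. Each $\Dix$ vanishes on operators of finite rank. For positive $T \in \mathcal{L}^{1,+}$, it equals $\lim_{N} S_{N}(T)/\ln N$ if this limit exists, and it satisfies $|\Dix(RT)| \leq \|R\| \Dix(T)$. An operator is \textit{measurable} if all Dixmier traces agree on it.

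A spectral triple is \textit{$(1,+)$-summable} if $(1+D^{2})^{-1/2} \in \mathcal{L}^{1,+}$. Its \textit{metric dimension} is the infimum of the $t>0$ with $\tr((1+D^{2})^{-t/2}) < \infty$. In dimension one, the \textit{noncommutative integral} of $a \in A$ is $\Dix(\pi(a)|D|^{-1})$, where $|D|^{-1}$ is taken to be zero on $\ker D$. The integral of the unit is the \textit{noncommutative volume constant}.

\begin{lem}\label{lem:cutoff}
Let $T$ be compact and let $F(r)$ be the sum of those singular values of $T$ which exceed $e^{-r}$. If $F(r)/r \to L < \infty$ as $r \to \infty$, then $S_{N}(T)/\ln N \to L$.
\end{lem}

\begin{proof}
Fix $\theta \in (0,1)$. At most $N^{\theta} F(\theta \ln N) = O(N^{\theta} \ln N)$ singular values exceed $N^{-\theta}$, so for large $N$ they are all among the first $N$. Further, the terms of $S_{N}(T)$ which do not exceed $1/N$ add up to at most one. Hence, for large $N$,
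\[
F(\theta \ln N) \leq S_{N}(T) \leq F(\ln N) + 1.
\]
Divide by $\ln N$, let $N \to \infty$ and then let $\theta \to 1$.
\end{proof}

\section{Gibbs measures and counting in symbolic dynamics}\label{sec:gibbs}

Let $l \geq 2$ and let $\mathsf{A}$ be an $l \times l$ matrix with entries in $\{0,1\}$ such that some power $\mathsf{A}^{M}$ is strictly positive. The associated \textit{topologically exact subshift of finite type} is the compact space
\[
\X := \{ \omega \in \{1,\dots,l\}^{\mathbb{N}} : \mathsf{A}_{\omega_{n},\omega_{n+1}} = 1 \text{ for all } n \geq 1 \}
\]
with the left shift $\sigma$. A \textit{word} of length $|x| = n \geq 0$ is an initial segment $x = \omega|n := (\omega_{1},\dots,\omega_{n})$ of a point of $\X$. Its \textit{cylinder} $[x]$ is the set of points beginning with $x$; in particular $[\emptyset] = \X$. The \textit{children} of $x$ are the words which extend it by one letter, and $\alpha(x)$ denotes their number. Set $B := \{ \omega : \alpha(\omega|1) \geq 2 \}$. This set is open, and it is non-empty because $\mathsf{A}^{M}$ is positive. For $n \geq 1$, we have $\alpha(\omega|n) \geq 2$ if and only if $\sigma^{n-1}\omega \in B$.

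\subsection{Gibbs measures and equilibrium measures}

Fix a H\"older continuous function $\phi : \X \to \mathbb{R}$. Its \textit{pressure} $P$ is the supremum of $h_{\eta}(\sigma) + \int \phi \, d\eta$ over the $\sigma$-invariant Borel probability measures $\eta$. A Borel probability measure $\mu$, invariant or not, is a \textit{Gibbs measure} for $\phi$ if there is $c>1$ such that
\begin{equation}\label{eq:gibbs}
c^{-1} \leq \frac{\mu[\omega|n]}{\exp\big( \sum_{k=0}^{n-1} \phi(\sigma^{k}\omega) - nP \big)} \leq c
\qquad (\omega \in \X, \ n \geq 0).
\end{equation}
From the thermodynamic formalism we need only the classical result which supplies the measure $\nu$.

\begin{thm}\label{thm:bowen}\textnormal{(Bowen \cite[Chapter 1]{Bo})}
Exactly one invariant Borel probability measure $\nu$, the equilibrium measure, satisfies $h_{\nu}(\sigma) + \int \phi \, d\nu = P$. It is ergodic and it is a Gibbs measure for $\phi$.
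\end{thm}

From now on $\mu$ is any Gibbs measure for $\phi$, and $h := h_{\nu}(\sigma)$. By \eqref{eq:gibbs}, both $\mu$ and $\nu$ have full support, and $\mu$ is at most a constant multiple of $\nu$ on cylinders. This bound passes to open sets and then to Borel sets, so $\mu \ll \nu$.

\begin{lem}\label{lem:size}
There are constants $K, C > 1$ and $\beta > 0$ such that, for every word $x$ and every child $y$ of $x$,
\[
\mu[x] \leq K \mu[y] \qquad \text{and} \qquad \mu[x] \leq C e^{-\beta |x|}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:gibbs}, the first inequality holds with $K := c^{2} e^{\|\phi - P\|_{\infty}}$. Every word $x$ has at least two extensions by $M$ letters. Each of them has measure at least $K^{-M}\mu[x]$, so each has measure at most $(1-K^{-M})\mu[x]$. By induction, $\mu[x] \leq (1-K^{-M})^{\lfloor |x|/M \rfloor}$.
\end{proof}

\subsection{The Haar decomposition}

Let $H := L^{2}(\X,\mu)$ and let $H_{n}$ be the finite dimensional subspace of functions which depend only on the first $n$ letters. The orthogonal projection $E_{n}$ onto $H_{n}$ averages over the cylinders of length $n$. Thus $E_{n}a \to a$ uniformly for every continuous $a$, and $\bigcup_{n} H_{n}$ is dense both in $C(\X;\mathbb{C})$ and in $H$.

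For a word $x$, let $W_{x}$ be the space of functions which vanish outside $[x]$, are constant on the cylinder of each child of $x$ and have integral zero. It has dimension $\alpha(x)-1$, and we denote the orthogonal projection onto it by $Q_{x}$. An element of $H_{n+1}$ is orthogonal to $H_{n}$ exactly when it has integral zero on every cylinder of length $n$. Hence $E_{n+1} - E_{n} = \sum_{|x|=n} Q_{x}$ and, for every $m \geq 0$,
\begin{equation}\label{eq:haar}
H = H_{m} \oplus \bigoplus_{|x| \geq m} W_{x}.
\end{equation}
Multiplication by $a \in H_{m}$ preserves every summand of \eqref{eq:haar}. On the summand $W_{x}$ it acts as a scalar, namely the value $a(x)$ of $a$ on $[x]$.

\subsection{A counting lemma}

Set $\lambda_{\emptyset} := 1$ and $\lambda_{x} := (\alpha(x)-1)/\mu[x]$ for $x \neq \emptyset$. Then
\begin{equation}\label{eq:lambda}
1/\mu[x] \leq \lambda_{x} \leq l/\mu[x] \qquad \text{if } \alpha(x) \geq 2,
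\end{equation}
while $\lambda_{x} = 0$ and $W_{x} = \{0\}$ if $\alpha(x) = 1$. For a non-empty word $u$, define
\[
\Xi_{u}(r) := \sum_{\substack{x \text{ begins with } u \\ 0 < \lambda_{x} < e^{r}}} \mu[x].
\]

\begin{lem}\label{lem:count}
We have $h>0$ and, with $V := \nu(B)/h > 0$,
\[
\lim_{r \to \infty} \Xi_{u}(r)/r = V \mu[u].
\]
\end{lem}

\begin{proof}
Let $N_{r}(\omega) := \card \{ n \geq |u| : 0 < \lambda_{\omega|n} < e^{r} \}$, so that $\Xi_{u}(r) = \int_{[u]} N_{r} \, d\mu$. By \eqref{eq:lambda} and Lemma \ref{lem:size}, every $n$ counted here satisfies $e^{-r} < Ce^{-\beta n}$. Hence $N_{r}/r \leq (1+\ln C)/\beta$ for $r \geq 1$. By bounded convergence, it is enough to show that $N_{r}/r \to V$ almost everywhere.

Let $b_{\omega}(t) := \card \{ 1 \leq n \leq t : \alpha(\omega|n) \geq 2 \}$. Apply Birkhoff's ergodic theorem to $\one_{B}$ and to $\phi$, and use \eqref{eq:gibbs}. For $\nu$-almost every $\omega$, and so for $\mu$-almost every $\omega$, we obtain
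\[
\frac{b_{\omega}(t)}{t} \to \nu(B)
\qquad \text{and} \qquad
\frac{-\ln \mu[\omega|n]}{n} \to P - \int \phi \, d\nu = h.
\]
In particular, $h \geq \beta > 0$. Fix such an $\omega$ and let $0 < \epsilon < h$. By \eqref{eq:lambda}, we have $(h-\epsilon)n < \ln \lambda_{\omega|n} < (h+\epsilon)n$ for all but finitely many of the $n$ with $\alpha(\omega|n) \geq 2$. Therefore, as $r \to \infty$,
\[
b_{\omega}\Big( \frac{r}{h+\epsilon} \Big) - O(1) \leq N_{r}(\omega) \leq b_{\omega}\Big( \frac{r}{h-\epsilon} \Big) + O(1).
\]
Divide by $r$, let $r \to \infty$ and then let $\epsilon \to 0$.
\end{proof}

\section{Representing Gibbs measures by spectral triples}\label{sec:main}

Let $A := C(\X;\mathbb{C})$ act on $H$ by $\pi(a)f := af$, and define
\[
D := \sum_{x} \lambda_{x} Q_{x},
\qquad
\Dom(D) := \Big\{ f \in H : \sum_{x} \lambda_{x}^{2} \|Q_{x}f\|_{2}^{2} < \infty \Big\},
\]
where the sums run over all words. This is the closure of the Dirac operator of \cite[Section 4]{KS}. Indeed, the first two terms in the definition given there add up to $E_{1}-E_{0} = Q_{\emptyset}$, and the Haar functions attached there to a non-empty word $x$ form an orthonormal basis of $W_{x}$.

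\begin{thm}\label{thm:triple}
Every locally constant function is Lipschitz, and $(A,H,D)$ is a spectral triple.
\end{thm}

\begin{proof}
The representation is faithful because $\mu$ has full support. By \eqref{eq:haar} with $m=0$, the operator $D$ is diagonal with real eigenvalues. So it is self-adjoint, with core $\bigcup_{n} H_{n}$ and kernel $H_{0}$. By \eqref{eq:lambda} and Lemma \ref{lem:size}, its eigenvalues, listed with multiplicity, tend to infinity. Thus $D$ is unbounded and has compact resolvent.

Let $a \in H_{m}$. Both $D$ and $\pi(a)$ preserve the finite dimensional space $H_{m}$, and both are scalar on each remaining summand of \eqref{eq:haar}. Hence $\pi(a)$ preserves $\Dom(D)$, and $[D,\pi(a)]$ is bounded on $H_{m}$ and zero on $H_{m}^{\perp} \cap \Dom(D)$. Such functions $a$ are dense in $A$.
\end{proof}

\subsection{Metric aspects}

The only information we need about a commutator is its value on the constant function $\one$.

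\begin{thm}\label{thm:metric}
Connes' pseudo-metric $d$ is a metric on $\mathcal{S}(A)$ and induces the weak-$*$-topology. In particular, $(A,H,D)$ is a spectral metric space.
\end{thm}

\begin{proof}
Let $a \in \mathcal{A}_{D}$. Since $D\one = 0$, we have $\|Da\|_{2} = \|[D,\pi(a)]\one\|_{2} \leq 1$. By \eqref{eq:lambda},
\begin{equation}\label{eq:coeff}
\|Q_{x}a\|_{2} \leq \mu[x] \qquad \text{for every word } x.
\end{equation}
If $y$ is a child of $x$, then $Q_{x}a$ is constant on $[y]$, so there $|Q_{x}a|^{2} \leq \mu[x]^{2}/\mu[y] \leq K\mu[x]$. The terms of $E_{k+1}a - E_{k}a = \sum_{|x|=k} Q_{x}a$ have disjoint supports, and so
\[
\|a - E_{n}a\|_{\infty} \leq \epsilon_{n} := \sum_{k \geq n} (KCe^{-\beta k})^{1/2}.
\]
In computing $d$ we may subtract a constant from $a$ and assume that $E_{0}a = 0$. Then $\|E_{n}a\|_{\infty} \leq \|a\|_{\infty} \leq \epsilon_{0}$. Hence, for all states $p,q$ and all $n$,
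\[
d(p,q) \leq 2\epsilon_{n} + \epsilon_{0} \sum_{|x|=n} |p(\one_{[x]}) - q(\one_{[x]})|.
\]
Thus $d$ is finite and, as $\epsilon_{n} \to 0$, weak-$*$-convergence implies convergence in $d$.

Conversely, by Theorem \ref{thm:triple}, for each word $x$ there is $c_{x} > 0$ with $\one_{[x]}/c_{x} \in \mathcal{A}_{D}$, whence $|p(\one_{[x]}) - q(\one_{[x]})| \leq c_{x} \, d(p,q)$. The functions $\one_{[x]}$ span a dense subspace of $A$. So $d$ separates states, and convergence in $d$ implies weak-$*$-convergence.
\end{proof}

\begin{rmk}
Domain conventions for commutators can matter in general \cite{FMR}, but Theorem \ref{thm:metric} also holds under the weaker convention of \cite{KS}. Suppose only that $\mathcal{E} := \{ f \in \Dom(D) : af \in \Dom(D) \}$ is dense and that $[D,\pi(a)]$ agrees on $\mathcal{E}$ with an operator $T$ of norm at most one. It suffices to recover \eqref{eq:coeff}.

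Let $g$ be locally constant and let $R$ be the bounded extension of $[D,\pi(g)]$. Then $g\mathcal{E} \subseteq \mathcal{E}$, and $ag = ga$ gives $[T,\pi(g)] = [R,\pi(a)]$ on $\mathcal{E}$, hence on $H$. The operator $D$ is symmetric, commutes with complex conjugation and annihilates $\one$. So $R\one = Dg$ and $\int Rf \, d\mu = -\int f \, Dg \, d\mu$, first for $f \in \Dom(D)$ and then for all $f \in H$. Therefore
\[
2 \Big| \int a \, Dg \, d\mu \Big| = \Big| \int [R,\pi(a)]\one \, d\mu \Big| = \Big| \int (Tg - g \, T\one) \, d\mu \Big| \leq 2\|g\|_{2}.
\]
Taking $g = \overline{Q_{x}a}$ gives $\lambda_{x}\|Q_{x}a\|_{2} \leq 1$, and \eqref{eq:coeff} follows.
\end{rmk}

\subsection{The metric dimension and the noncommutative integral}

Recall that $V = \nu(B)/h_{\nu}(\sigma)$.

\begin{thm}\label{thm:integral}
The spectral triple $(A,H,D)$ is $(1,+)$-summable and has metric dimension one. For every $a \in A$, the operator $\pi(a)|D|^{-1}$ is measurable and
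\begin{align}
\lim_{N \to \infty} \frac{S_{N}(\pi(a)|D|^{-1})}{\ln N} &= V \int |a| \, d\mu, \label{eq:limit}\\
\Dix(\pi(a)|D|^{-1}) &= V \int a \, d\mu. \label{eq:trace}
\end{align}
\end{thm}

\begin{proof}
Write $T_{a} := \pi(a)|D|^{-1}$ and first let $a \in H_{m}$, where $m \geq 1$. Then $T_{a}$ preserves every summand of \eqref{eq:haar}. On a non-zero summand $W_{x}$ it is the scalar $a(x)/\lambda_{x}$. This summand therefore contributes $\alpha(x)-1$ singular values equal to $|a(x)|/\lambda_{x}$, and their sum is $|a(x)|\,\mu[x]$. As $H_{m}$ is finite dimensional, the singular values of $T_{a}$ which exceed $e^{-r}$ add up to
\[
F(r) = O(1) + \sum_{|u|=m, \ a(u) \neq 0} |a(u)| \; \Xi_{u}\big( r + \ln|a(u)| \big).
\]
By Lemma \ref{lem:count}, $F(r)/r \to V\int |a| \, d\mu$, and Lemma \ref{lem:cutoff} gives \eqref{eq:limit}. In particular, $S_{N}(|D|^{-1})/\ln N \to V$. Since
\[
|S_{N}(T_{a}) - S_{N}(T_{a'})| \leq \|a-a'\|_{\infty} \, S_{N}(|D|^{-1}) \qquad (a, a' \in A),
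\]
uniform approximation extends \eqref{eq:limit} to all of $A$.

If $a \in H_{m}$ is non-negative, then $T_{a}$ is the direct sum of an operator on $H_{m}$ and a positive operator, so \eqref{eq:trace} follows from \eqref{eq:limit}. Both sides of \eqref{eq:trace} are linear and continuous in $a$. Hence \eqref{eq:trace} holds for every $a \in A$ and every Dixmier trace.

Finally, put $s_{k} := s_{k}(|D|^{-1})$. The series $\sum_{k} s_{k}^{t}$ diverges for $t \leq 1$ because $V>0$. It converges for $t>1$ because $s_{k} \leq S_{k}(|D|^{-1})/k = O(k^{-1}\ln k)$. Every non-zero eigenvalue $\lambda$ of $D$ is at least one, so $(2\lambda)^{-1} \leq (1+\lambda^{2})^{-1/2} \leq \lambda^{-1}$. This proves the statements on summability and dimension.
\end{proof}

\begin{cor}\label{cor:volume}
Let $D' := \nu(B)D$, so that $D'=D$ if and only if every letter has at least two successors. Then $(A,H,D')$ is a $(1,+)$-summable spectral metric space of metric dimension one, its metric induces the weak-$*$-topology, and
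\[
\Dix(\pi(a)|D'|^{-1}) = \frac{1}{h_{\nu}(\sigma)} \int a \, d\mu \qquad (a \in A)
\]
for every Dixmier trace. In particular, its volume constant is $1/h_{\nu}(\sigma)$.
\end{cor}

\begin{proof}
The complement of $B$ is open and $\nu$ has full support, so $\nu(B)=1$ only if $B = \X$. Multiplying $D$ by $\nu(B)$ divides both $d$ and $|D|^{-1}$ by $\nu(B)$.
\end{proof}

\begin{rmk}
The factor $\nu(B)$ can be seen directly on the golden mean shift, where $l=2$ and only the transition from $2$ to $2$ is forbidden. Take $\phi=0$ and $\mu=\nu$, and let $\gamma := (1+\sqrt{5})/2$. Then $h = \ln\gamma$ and $\nu[1] = \gamma^{2}/(1+\gamma^{2})$. A word $x$ of length $n$ ending in $1$ gives $|D|^{-1}$ one eigenvalue $\nu[x]$, which is comparable to $\gamma^{-n}$. A word ending in $2$ gives none. By invariance, the eigenvalues coming from length $n$ add up to $\nu[1]$. So $F(r) = r\,\nu[1]/\ln\gamma + O(1)$, and the volume constant of $D$ is $\nu[1]/h < 1/h$. The discrepancy with \cite[Theorem 4.3]{KS} arises in the lower bound for the sums of singular values in its proof. That bound includes the words with $\alpha(x)=1$, which carry no eigenvector.
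\end{rmk}

\end{document}
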